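\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{tikz}

\numberwithin{equation}{section}

\newtheorem*{thmintro}{Theorem \ref{thm_pg}}
\newtheorem*{corintro}{Corollary \ref{cor_char0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\red}{\operatorname{red}}

\begin{document}

\title[On the minimal geometric genus]{On the minimal geometric genus of surface singularities in arbitrary characteristic}
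\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over $\C$, Nagy and N\'emethi proved that the smallest geometric genus of a normal surface singularity with a given dual graph is Wagreich's arithmetic genus, provided the graph is a tree of rational curves. We determine the smallest geometric genus for every graph and in every characteristic. In characteristic zero it is always the arithmetic genus. In characteristic $p$ it is given by a combinatorial formula in which cycles are repeatedly divided by $p$, and it can be larger. We also find, for every $p$, graphs for which no singularity lifts to characteristic zero together with its resolution.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $S$ be a normal surface singularity over an algebraically closed field $k$, and let $X\to S$ be a good resolution with dual graph $\Gamma$. The geometric genus $p_g(S)=h^1(X,\MO_X)$ is in general not determined by $\Gamma$. Wagreich \cite{Wag} bounded it from below by the \emph{arithmetic genus}
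\[p_a(\Gamma)=1-\min_{l>0}\chi(l),\qquad \chi(l)=-\tfrac12\, l\cdot(l+K),\]
where $l$ runs over the cycles on the exceptional divisor and $K$ is a canonical divisor.

Over $\C$, Laufer showed that this bound is attained if $p_a(\Gamma)=1$ \cite[Theorem 4.1]{La77}. N\'emethi and Okuma asked whether it is attained for every graph \cite[Question 1.4]{NO}. Using Abel maps, Nagy and N\'emethi proved this for trees of rational curves, that is, when the link is a rational homology sphere \cite[Theorem A]{NN}. We know of no general result for graphs with cycles or with curves of positive genus, and of none in positive characteristic.

We compute the minimum in all cases. If $k$ has characteristic $p>0$, let $l^\flat$ be the cycle obtained by dividing the coefficients of $l$ by $p$ and rounding up. In characteristic zero, let $l^\flat$ be the reduction of the positive part of $l$. Write $\kappa(l)$ for the number of connected components of the support of $l$.

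\begin{thmintro}
Let $\Gamma$ be any connected negative definite graph. The smallest geometric genus of a singularity over $k$ with dual graph $\Gamma$ is the maximum of
\[\kappa(l_r)-\chi(l_r)+\sum_{j=0}^{r-1}\bigl(\chi(l_j^\flat)-\chi(l_j)\bigr)\]
over all finite sequences $l_0,\dots,l_r\ge 0$ of cycles with $l_{j+1}\le l_j^\flat$ and $l_r$ reduced.
\end{thmintro}

\begin{corintro}
In characteristic zero, and in characteristic $p$ for all but finitely many $p$, there is a singularity with dual graph $\Gamma$ and geometric genus $p_a(\Gamma)$.
\end{corintro}

The same method gives the smallest cohomology of all the sheaves $\MO_X(-a)/\MO_X(-b)$, for cycles $a\le b$ (Theorem \ref{thm_main}). Every prime is an exception in the corollary for some graph: in each characteristic $p>0$ there are graphs with $p_a=1$ and arbitrarily large minimal geometric genus (Theorem \ref{thm_elliptic}). There are even graphs for which the smallest geometric genus in characteristic $p$ exceeds the \emph{largest} one in characteristic zero (Theorem \ref{thm_gap}). For such a graph no singularity in characteristic $p$ lifts together with its resolution.

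The proof is a deformation argument. On a cycle all of which is needed to support its first cohomology, a function with non-zero differential is destroyed by a suitable deformation of $X$. So on a general $X$ only the constants survive in characteristic zero, and only the $p$-th powers in characteristic $p$. The deformations we use are the equisingular ones studied by Laufer \cite{La73} and Wahl \cite{Wahl}. Testing the obstruction to deforming a section by Serre duality is a classical device in Brill--Noether theory, see \cite{AC}.

\section{Models of a graph and the cohomology of cycles}

Throughout, $k$ is algebraically closed of characteristic $p\ge 0$. A \emph{singularity} is the spectrum of a complete, normal, noetherian local $k$-algebra of dimension two with residue field $k$. A resolution is \emph{good} if its exceptional curves are smooth and meet transversally, at most two at a point.

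We fix a finite connected graph $\Gamma$ without loops; multiple edges are allowed. Each vertex $E_i$ carries a genus $g_i$ and a self-intersection, and the intersection form is assumed to be negative definite. A \emph{cycle} is an integral combination $l=\sum l_iE_i$. Cycles are ordered coefficientwise, and we put $E=\sum E_i$. With $K\cdot E_i=2g_i-2-E_i^2$ the function $\chi$ depends only on $\Gamma$, and
\[\chi(l+l')=\chi(l)+\chi(l')-l\cdot l'.\]
We also fix a cycle $Z_0$ with $Z_0\cdot E_i<0$ for all $i$. Its coefficients are positive.

Differentials are best handled on smooth surfaces, while our deformations will produce formal schemes. So we need both.

\begin{defin}
A \emph{model} of $\Gamma$ over $k$ is a smooth quasi-projective surface $X$ together with smooth connected projective curves $E_i\subset X$, meeting transversally and at most two at a point, whose dual graph is $\Gamma$. A \emph{formal model} is a noetherian formal $k$-scheme $\FX$ with effective Cartier divisors $E_i$ satisfying the same conditions, such that $\MO_\FX(-E)$ is an ideal of definition.
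\end{defin}

A formal model is regular of dimension two, since it is covered by Cartier divisors that are smooth curves. Completing a model or a good resolution along $E$ gives a formal model. Over every $k$, each graph $\Gamma$ as above is the dual graph of a curve on a smooth surface. This is \cite[Proposition 1.6 and Lemma 1.5]{Sch}, which rests on \cite{Win}. So formal models exist.

A \emph{pair} $(a,b)$ will always consist of two cycles $a\le b$. On a model or formal model we put
\[\MO_{a,b}=\MO(-a)/\MO(-b),\qquad h^i(a,b)=\dim H^i(\MO_{a,b}).\]
This is an invertible sheaf on the curve $b-a$, and $\MO_{0,l}=\MO_l$. For $a\le c\le b$ there is an exact sequence
\begin{equation}\label{eq_ses}
0\longrightarrow\MO_{c,b}\longrightarrow\MO_{a,b}\longrightarrow\MO_{a,c}\longrightarrow0 .
\end{equation}
From it and Riemann--Roch we get
\begin{equation}\label{eq_basic}
h^0(a,b)-h^1(a,b)=\chi(b)-\chi(a),\qquad h^1(a,c)\le h^1(a,b).
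\end{equation}

\begin{lem}\label{lem_vanish}
For every cycle $a$ there is an integer $m_0\geq 0$, depending only on $\Gamma$, $Z_0$ and $a$, such that $h^1(a+mZ_0,a+m'Z_0)=0$ for all $m'\ge m\ge m_0$ on every formal model.
\end{lem}
\begin{proof}
By \eqref{eq_ses} we may assume $m'=m+1$. Then the sheaf is filtered by invertible sheaves on the $E_i$ of degree $-(a+mZ_0+l)\cdot E_i$ with $0\le l\le Z_0$. For large $m$ all these degrees exceed $2g_i-2$.
\end{proof}

Together with the theorem on formal functions this shows that, on a good resolution $X$,
\begin{equation}\label{eq_finite}
h^1(X,\MO_X(-a))=h^1(a,a+mZ_0)\qquad\text{for } m\ge m_0 .
\end{equation}
In particular $p_g$ is computed on a cycle which does not depend on the singularity or on the field. The next lemma is a standard consequence of the algebraization theorems of Grothendieck and Artin. We include the proof.

\begin{lem}\label{lem_alg}
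Every formal model is the completion of a good resolution of a singularity, and also the completion of a model.
\end{lem}
\begin{proof}
The sheaf $\mathcal L=\MO_{Z_0}(-Z_0)$ is ample on $Z_0$. Put $A_n=H^0(\FX,\MO(-nZ_0))$. The ring $A=A_0$ is complete for this filtration. By Lemma \ref{lem_vanish} the inclusion $A_n/A_{n+1}\subset H^0(Z_0,\mathcal L^n)$ is an equality for large $n$. So the associated graded ring has finite codimension in the section ring of $\mathcal L$, and it is a finitely generated $k$-algebra of dimension two. The finite $k$-algebra $A/A_1$ is local, since $E$ is connected. It follows that $A$ is a complete noetherian local ring of dimension two with residue field $k$, and that the $A_n$ define its topology.

For large $n$ the ideal $A_n$ generates $\MO(-nZ_0)$. Thus $\FX\to\Spf(A)$ is adic and proper. By \cite[5.4.5]{EGA3} it is the completion of a projective morphism $X\to\Spec(A)$. The scheme $X$ is connected, regular and two-dimensional, and $H^0(X,\MO_X)=A$. Hence $A$ is normal and $X$ is a good resolution of $\Spec(A)$. Since $\MO_X(-Z_0)$ is ample, $X$ is the blow-up of $A_n$ for a suitable $n$.

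An isolated singularity is algebraizable \cite[Theorem 3.8]{Ar}, so $A$ is the completed local ring of a point on an affine surface. The ideal $A_n$ has finite colength and therefore comes from this surface. Its blow-up has completion $\FX$. So it is smooth near $E$, and a neighbourhood of $E$ is a model.
\end{proof}

Thus models, formal models and good resolutions give the same numbers $h^i(a,b)$. These numbers can also be moved to a smaller field.

\begin{lem}\label{lem_descent}
Let $k'\supset k$ be algebraically closed. For every model over $k'$ and every finite set of pairs there is a model over $k$ with the same $h^i(a,b)$ for these pairs.
\end{lem}
\begin{proof}
The model is defined over a finitely generated $k$-subalgebra $B\subset k'$. After inverting an element of $B$, all closed fibres are models of $\Gamma$ and the sheaves $\MO_{a,b}$ in question are flat over $B$. By semicontinuity their cohomology has constant dimension on a dense open subset of $\Spec(B)$. Take a closed point there.
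\end{proof}

Finally we recall the notion of a cohomological cycle \cite[4.8]{Reid}, in the form in which we use it.

\begin{defin}
A pair $(a,c)$ is \emph{tight} on a model if $h^1(a,c-E_i)<h^1(a,c)$ for every component $E_i$ of $c-a$. A cycle $c\ge0$ is \emph{tight} if $(0,c)$ is.
\end{defin}

For every pair $(a,b)$ there is a tight pair $(a,c)$ with $c\le b$ and $h^1(a,c)=h^1(a,b)$: take $c$ minimal with these two properties.

\begin{lem}\label{lem_tight}
Let $(a,c)$ be tight and $Z=c-a\neq0$. Then $\MO_Z(K+c)=\omega_Z(a)$ has a section $\eta$ which does not vanish identically on any component $E_i$ of $Z$. In particular $(K+c)\cdot E_i\ge0$ for these components.
\end{lem}
\begin{proof}
By Serre duality $H^0(\MO_Z(K+c))$ has dimension $h^1(a,c)$. The sections vanishing on $E_i$ form the subspace $H^0(\MO_{Z-E_i}(K+c-E_i))$, which has dimension $h^1(a,c-E_i)$. A vector space over $k$ is not a finite union of proper subspaces.
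\end{proof}

This argument works for any projective curve on a smooth surface; it does not need normal crossings.

\section{Sections with vanishing differential}

Let $X$ be a model. We write $\Omega=\Omega^1_X(\log E)$, and $\Theta$ for its dual, the sheaf of vector fields preserving the ideal of every $E_i$. Both are locally free. Differentiation maps $\MO(-a)$ to $\Omega\otimes\MO(-a)$ for every cycle $a$. It therefore induces a $k$-linear map
\[d\colon \MO_{a,b}\longrightarrow\Omega\otimes\MO_{a,b}.\]
A local section $\theta$ of $\Theta$ acts on $\MO_{a,b}$ by $\theta(f)=\langle\theta,df\rangle$.

As in the introduction, we put
\[l^\flat=\sum_i\lceil l_i/p\rceil E_i\quad\text{if }p>0,\qquad l^\flat=\sum_{l_i>0}E_i\quad\text{if }p=0 .\]
This operation preserves the order and fixes reduced cycles.

Suppose first that $0\le a\le b\le E$. Then $\MO_{a,b}$ is the ideal of the finite set $(b-a)\cap a$ on the reduced curve $b-a$. Its global sections are locally constant, and
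\begin{equation}\label{eq_kappa}
h^0(a,b)=\kappa(a,b),
\end{equation}
where $\kappa(a,b)$ is the number of connected components of $b-a$ which do not meet $a$. The general case is related to this one by the following logarithmic form of the fact that the kernel of $d$ consists of the $p$-th powers.

\begin{prop}\label{prop_kernel}
For every pair $(a,b)$, the space of all $f\in H^0(\MO_{a,b})$ with $df=0$ has dimension $h^0(a^\flat,b^\flat)$.
\end{prop}
\begin{proof}
At a closed point choose parameters $x,y$ such that $E$ is contained in $xy=0$. The commuting vector fields $x\partial_x$ and $y\partial_y$ are local sections of $\Theta$, so they kill every $f$ with $df=0$.

Let $p>0$ and let $F$ be the function field of $X$. Then
\[F=\bigoplus_{0\le\alpha,\beta<p}x^\alpha y^\beta F^p\]
is the decomposition into joint eigenspaces of the two vector fields. The stalks of $\MO(-a)$ and $\MO(-b)$ are stable under both, so they decompose accordingly. Since $d$ kills $p$-th powers, the kernel of $d$ on $\MO_{a,b}$ is
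\[\bigl(F^p\cap\MO(-a)\bigr)\big/\bigl(F^p\cap\MO(-b)\bigr).\]
Now $g^p$ lies in $\MO(-a)$ if and only if $g$ lies in $\MO(-a^\flat)$, and likewise for $b$. Hence $g\mapsto g^p$ is a $p$-linear isomorphism from $\MO_{a^\flat,b^\flat}$ to this kernel. As $k$ is perfect, the spaces of global sections have the same dimension.

Let $p=0$. The completed stalk of $\MO_{a,b}$ has a topological basis of Laurent monomials $x^\alpha y^\beta$, on which the vector fields act by $\alpha$ and $\beta$. So only constants are killed, and the kernel of $d$ is the sheaf $\bigl(k\cap\MO(-a)\bigr)/\bigl(k\cap\MO(-b)\bigr)$. It does not change when $(a,b)$ is replaced by $(a^\flat,b^\flat)$. For the latter pair all global sections are locally constant, so all of them lie in the kernel.
\end{proof}

This suggests a combinatorial lower bound for $h^1(a,b)$. Define the \emph{size} of a pair $(a,b)$ as the largest of the numbers $0$, $-a_i$ and $b_i-1$. It is zero exactly if $0\le a\le b\le E$. If it is positive, then $(a^\flat,c^\flat)$ has smaller size than $(a,b)$ for all $a\le c\le b$. So the following recursion terminates.

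\begin{defin}\label{def_mu}
For a pair of size zero put $\mu(a,b)=\kappa(a,b)+\chi(a)-\chi(b)$. For a pair of positive size put
\[\mu(a,b)=\max_{a\le c\le b}\Bigl(\mu(a^\flat,c^\flat)+\chi(c^\flat)-\chi(a^\flat)+\chi(a)-\chi(c)\Bigr).\]
\end{defin}

The function $\mu$ depends only on $\Gamma$ and $p$.

\begin{cor}\label{cor_lower}
On every model we have $h^1(a,b)\ge\mu(a,b)$ for all pairs, with equality for pairs of size zero.
\end{cor}
\begin{proof}
For size zero use \eqref{eq_basic} and \eqref{eq_kappa}. In general, \eqref{eq_basic} and Proposition \ref{prop_kernel} give, for $a\le c\le b$,
\begin{equation}\label{eq_chain}
\begin{aligned}
h^1(a,b)\ge h^1(a,c)&=h^0(a,c)+\chi(a)-\chi(c)\\
&\ge h^0(a^\flat,c^\flat)+\chi(a)-\chi(c)\\
&=h^1(a^\flat,c^\flat)+\chi(c^\flat)-\chi(a^\flat)+\chi(a)-\chi(c).
\end{aligned}
\end{equation}
We conclude by induction on the size.
\end{proof}

\section{Deforming a model}

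We now show that the bound of Corollary \ref{cor_lower} is attained. The first inequality in \eqref{eq_chain} is an equality for some tight pair $(a,c)$. So we have to remove, for tight pairs, the sections with non-zero differential.

Let $X$ be a model. Since $X$ is quasi-projective, there is an affine open $U_1\subset X$ meeting every $E_i$, and an affine open $U_2$ containing the finite set $E\setminus U_1$. We replace $X$ by $U_1\cup U_2$ and put $U=U_1\cap U_2$. For a coherent sheaf $\mathcal F$ we then have $H^1(\mathcal F)=\mathcal F(U)/(\mathcal F(U_1)+\mathcal F(U_2))$.

\begin{lem}\label{lem_theta}
Let $(a,c)$ be tight and let $f\in H^0(\MO_{a,c})$ satisfy $df\ne0$. Then there is a $\theta\in\Theta(U)$ such that $\theta(f)\in\MO_{a,c}(U)$ has non-zero class in $H^1(\MO_{a,c})$.
\end{lem}
\begin{proof}
Let $Z=c-a$ and take $\eta$ as in Lemma \ref{lem_tight}. It generates $\omega_Z(a)$ at the generic points of $Z$. The sheaf $\Omega\otimes\MO_{a,c}$ is locally free on $Z$, and $Z$ has no embedded points. Hence
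\[\eta\cdot df\in H^0(Z,\Omega\otimes\omega_Z)\]
is non-zero. By Serre duality some class in $H^1(Z,\Theta\otimes\MO_Z)$ has non-zero product with $\eta\cdot df$ in $H^1(Z,\omega_Z)$. As $U$ is affine, this class is represented by some $\theta\in\Theta(U)$, and the product is represented by $\eta\cdot\theta(f)$. So $\theta(f)$ is not a coboundary.
\end{proof}

\begin{prop}\label{prop_deform}
In the situation of Lemma \ref{lem_theta} there is a model $X'$ over an algebraically closed field $k'\supset k$ such that the value of $h^1$ on $X'$ is at most that on $X$ for every pair, and is strictly smaller for $(a,c)$.
\end{prop}
\begin{proof}
Let $R=k[[s]]$ and $R_n=R/(s^{n+1})$, and let $I_i\subset\MO(U)$ be the ideal of $E_i$. Take $\theta$ as in the lemma.

We first extend $\varphi_1=1+s\theta$ to a compatible system of $R_n$-automorphisms $\varphi_n$ of $\MO(U)\otimes R_n$ which preserve all $I_i\otimes R_n$. Suppose $\varphi_n$ is given. Since $U$ is smooth and affine, it lifts to an automorphism $\psi$ over $R_{n+1}$. For $h\in I_i$ we have $\psi(h)\equiv s^{n+1}\nu_i(h)$ modulo $I_i\otimes R_{n+1}$, where $\nu_i$ is a section over $U$ of the normal bundle of $E_i$. Because $E$ has normal crossings, the tangent sheaf of $X$ surjects onto the direct sum of these normal bundles. So one vector field $\delta$ on $U$ induces all $\nu_i$, and we put $\varphi_{n+1}=\psi-s^{n+1}\delta$.

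Gluing $U_1\otimes R_n$ and $U_2\otimes R_n$ by $\varphi_n$ gives a compatible system of flat $R_n$-schemes with relative Cartier divisors extending the $E_i$. For each $m\geq 1$ the resulting deformations of the curve $mE$ are proper and flat, and $\MO(-Z_0)$ is ample on them. By Grothendieck's existence theorem \cite[5.1.4, 5.4.1, 5.4.5]{EGA3} they come from a flat projective $R$-scheme $Y_m$. The same theorem algebraizes the closed immersions $Y_m\subset Y_{m+1}$, the invertible sheaves $\MO(-E_i)$ with their maps to $\MO$, and the exact sequences \eqref{eq_ses}. In particular every $E_i$ extends to a smooth projective curve $\mathcal E_i$ over $R$, and every $\MO_{a',b'}$ extends to an $R$-flat coherent sheaf $\mathcal F_{a',b'}$ on some $Y_m$.

Let $k'$ be an algebraic closure of $k((s))$. The ideal of $Y_j$ in $Y_m$ is the $j$-th power of the ideal of $Y_1$. So the curves $Y_m\otimes k'$ form a noetherian formal scheme $\FX'$. The maps $\MO(-\mathcal E_i)\to\MO$ on $\FX'$ are injective, as limits of the injections in \eqref{eq_ses}. Thus the $\mathcal E_i\otimes k'$ are Cartier divisors. The pairwise intersections of the $\mathcal E_i$ are finite \'etale over $R$, the triple ones are empty, and genera and degrees are constant. Hence $\FX'$ is a formal model of $\Gamma$. By Lemma \ref{lem_alg} it is the completion of a model $X'$, whose sheaves $\MO_{a',b'}$ are the geometric generic fibres of the $\mathcal F_{a',b'}$. Semicontinuity gives the weak inequalities.

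Suppose that $h^1(a,c)$, and with it $h^0(a,c)$, is the same on $X'$ and $X$. The free $R$-module $H^0(\mathcal F_{a,c})$ then has rank $h^0(a,c)$, so its reduction modulo $s$ is all of $H^0(\MO_{a,c})$. In particular $f$ lifts modulo $s^2$. A lift is given by sections $f+sf_1$ on $U_1$ and $f+sf_2$ on $U_2$ with $(1+s\theta)(f+sf_1)=f+sf_2$ on $U$. This means $\theta(f)=f_2-f_1$, contrary to the choice of $\theta$.
\end{proof}

\begin{thm}\label{thm_main}
For every $N$ there is a model of $\Gamma$ over $k$ with $h^1(a,b)=\mu(a,b)$ for all pairs of size at most $N$. On any such model, $d$ vanishes on $H^0(\MO_{a,c})$ for every tight pair $(a,c)$ of size at most $N$.
\end{thm}
\begin{proof}
There are finitely many pairs of size at most $N$. Among all models over all algebraically closed fields containing $k$, choose one for which the sum of the $h^1(a,b)$ over these pairs is minimal. By Lemma \ref{lem_descent} we may take it over $k$. By Proposition \ref{prop_deform}, $d$ vanishes on $H^0(\MO_{a,c})$ for all tight pairs of size at most $N$.

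We show $h^1(a,b)=\mu(a,b)$ by induction on the size; size zero is covered by Corollary \ref{cor_lower}. For positive size choose a tight pair $(a,c)$ with $c\le b$ and $h^1(a,c)=h^1(a,b)$. By Proposition \ref{prop_kernel} we have $h^0(a,c)=h^0(a^\flat,c^\flat)$. So both inequalities in \eqref{eq_chain} are equalities. By induction the last line of \eqref{eq_chain} is one of the terms in Definition \ref{def_mu}, and thus $h^1(a,b)\le\mu(a,b)$. The reverse inequality is Corollary \ref{cor_lower}.

Any model satisfying the first statement minimizes the sum, again by Corollary \ref{cor_lower}. This gives the second statement.
\end{proof}

Taking $a=0$ we obtain the formula for the geometric genus.

\begin{thm}\label{thm_pg}
Let $\Gamma$ be any connected negative definite graph. The smallest geometric genus of a singularity over $k$ with dual graph $\Gamma$ is the maximum of
\begin{equation}\label{eq_value}
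\kappa(l_r)-\chi(l_r)+\sum_{j=0}^{r-1}\bigl(\chi(l_j^\flat)-\chi(l_j)\bigr)
\end{equation}
over all finite sequences $l_0,\dots,l_r\ge0$ of cycles with $l_{j+1}\le l_j^\flat$ and $l_r$ reduced.
\end{thm}
\begin{proof}
On any model, \eqref{eq_chain} and \eqref{eq_basic} give
\[h^1(\MO_{l_j})\ge h^1(\MO_{l_{j+1}})+\chi(l_j^\flat)-\chi(l_j),\]
and $h^1(\MO_{l_r})=\kappa(l_r)-\chi(l_r)$. Since $p_g\ge h^1(\MO_{l_0})$, the geometric genus is at least \eqref{eq_value} for every such sequence.

Conversely, let $Z=m_0Z_0$ with $m_0$ as in \eqref{eq_finite} for $a=0$. By Theorem \ref{thm_main} and Lemma \ref{lem_alg} there is a singularity with $p_g=\mu(0,Z)$. If $Z$ is reduced, this is \eqref{eq_value} for the sequence consisting of $Z$ alone. Otherwise
\[\mu(0,Z)=\mu(0,l_0^\flat)+\chi(l_0^\flat)-\chi(l_0)\]
for some $0\le l_0\le Z$. We repeat this with $l_0^\flat$ in place of $Z$, until we reach a reduced cycle. This expresses $\mu(0,Z)$ in the form \eqref{eq_value}.
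\end{proof}

\begin{cor}\label{cor_char0}
In characteristic zero, and in characteristic $p$ for all but finitely many $p$, there is a singularity with dual graph $\Gamma$ and geometric genus $p_a(\Gamma)$.
\end{cor}
\begin{proof}
Let $p=0$. Then $l_0^\flat$ is reduced, so the terms of the sum in \eqref{eq_value} with $j\ge1$ vanish. Moreover $h^1(\MO_{l_r})\le h^1(\MO_{l_0^\flat})$. Hence \eqref{eq_value} is at most $\kappa(l_0)-\chi(l_0)$, and this value is taken by the sequence $l_0,l_0^\flat$. The smallest geometric genus is therefore $\max_{l\ge0}(\kappa(l)-\chi(l))$, which is at least $p_a(\Gamma)$.

If $E_i$ is not in the support of $l\ge 0$, then
\[\chi(l+E_i)\le\chi(l)+1-l\cdot E_i,\qquad \kappa(l+E_i)\ge\kappa(l)+1-l\cdot E_i .\]
So the maximum is taken at a cycle with full support. There $\kappa(l)=1$, and the maximum equals $p_a(\Gamma)$.

Now let $Z=m_0Z_0$ as in the previous proof, and let $p$ be at least as large as all coefficients of $Z$. For $0\le l\le Z$ the cycle $l^\flat$ is then the same as in characteristic zero. So $\mu(0,Z)$ is the same too.
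\end{proof}

\begin{rem}
By \eqref{eq_finite}, Theorem \ref{thm_main} also gives the smallest value of $h^1(X,\MO_X(-a))$, simultaneously for finitely many cycles $a$. Let $S=\Spec(A)$ and $a\ge0$. The ideal $H^0(X,\MO_X(-a))\subset A$ has colength $\chi(a)+p_g-h^1(X,\MO_X(-a))$. So the theorem determines any finite part of the Hilbert function of the divisorial filtration on such a minimizing singularity. In characteristic zero and for $a\ge E$, Definition \ref{def_mu} reads
\[\mu(a,b)=\chi(a)-\min_{a\le c\le b}\chi(c).\]
For trees of rational curves this is the formula of \cite[Theorem A(b)]{NN}. That paper also treats line bundles whose Chern class is a non-integral cycle, which we do not consider.
\end{rem}

\section{Graphs on which the characteristic matters}

For $m\ge0$ let $\Gamma_m$ be the following tree of rational curves.
\begin{center}
\begin{tikzpicture}[scale=1.15]
\filldraw (0,0) circle (1.5pt) node[above] {$-2$} node[below] {$P_2$}
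 (1.2,0) circle (1.5pt) node[above] {$-1$} node[below right] {$P_1$}
 (1.2,-1) circle (1.5pt) node[left] {$-3$} node[right] {$P_3$}
 (2.4,0) circle (1.5pt) node[above] {$-7$} node[below] {$P_7$}
 (3.6,0) circle (1.5pt) node[above] {$-2$} node[below] {$C_1$}
 (5.6,0) circle (1.5pt) node[above] {$-2$} node[below] {$C_m$};
\draw (0,0) -- (4.1,0);
\draw[dotted] (4.1,0) -- (5.1,0);
\draw (5.1,0) -- (5.6,0);
\draw (1.2,0) -- (1.2,-1);
\end{tikzpicture}
\end{center}
Contracting $P_1$, $P_2$, $P_3$ in this order turns $P_7$ into a cuspidal rational curve $D$ of arithmetic genus one with $D^2=-1$. Its total transform is $G_0=6P_1+3P_2+2P_3+P_7$. We put $G_j=G_0+C_1+\dots+C_j$. These cycles form the elliptic sequence of $\Gamma_m$ in the sense of Laufer and Yau, see \cite{Ne}.

The cycles $G_0,\dots,G_m$ and
\[e_1=P_1,\qquad e_2=P_1+P_2,\qquad e_3=2P_1+P_2+P_3\]
form an orthogonal basis of the lattice of cycles. All have self-intersection $-1$, and $K\cdot G_j=1$, $K\cdot e_i=-1$. Hence
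\[\chi\Bigl(\sum x_jG_j+\sum y_ie_i\Bigr)=\sum\frac{x_j(x_j-1)}2+\sum\frac{y_i(y_i+1)}2\ \ge\ 0 ,\]
and $p_a(\Gamma_m)=1$. For $0\le n\le m$ put
\[M_n=(2P_1+P_2+P_3+P_7)+G_1+\dots+G_n .\]
This is the unique cycle supported on $\Gamma_n$ with $(K+M_n)\cdot E_i=0$ for all vertices $E_i$ of $\Gamma_n$. In particular $\chi(M_n)=0$, and on a model we may write $h_n=h^0(\MO_{M_n})=h^1(\MO_{M_n})$.

\begin{lem}\label{lem_elliptic}
On every model of $\Gamma_m$ the following holds.
\begin{enumerate}
\item Every non-zero tight cycle is one of the $M_n$. Moreover $p_g=h_m$ and $h_0=1$.
\item If $p>0$, $r\ge1$ and $rp\le m$, then $h^0(\MO_{M_{rp}^\flat})=h_{r-1}+1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $c\neq0$ be tight. By Lemma \ref{lem_tight} we have $(K+c)\cdot E_i\ge0$ on its support, while $(K+c)\cdot c=-2\chi(c)\le0$. So all these intersection numbers vanish, and every connected component of $c$ has $\chi=0$. A negative definite chain of rational curves is a rational graph, so positive cycles on it have $\chi\ge1$. Hence every component of $c$ contains $P_1,P_2,P_3,P_7$. So the support of $c$ is some $\Gamma_n$, and $c=M_n$. As the $M_n$ increase with $n$, we get $p_g=h_m$.

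The cycle $P=P_1+P_2+P_3+P_7$ has $h^1(\MO_P)=0$. Since $M_0=P+P_1$ and $\MO_{P_1}(-P)$ has degree $-2$, we get $h_0\le1$. Equality holds because of the constants.

(2) The coefficients of $M_{rp}$ at $P_1,P_2,P_3,P_7$ are $6rp+2$, $3rp+1$, $2rp+1$, $rp+1$, and at $C_i$ the coefficient is $rp+1-i$ for $i\le rp$. Therefore
\[M_{rp}^\flat=P+G_p+G_{2p}+\dots+G_{rp}.\]
The summands are pairwise orthogonal, so $\chi(M_{rp}^\flat)=\chi(P)=1$. Comparing coefficients we find $M_{r-1}\le M_{rp}^\flat$, whereas $M_r\not\le M_{rp}^\flat$ because of the coefficient at $P_1$. By (1) this gives $h^1(\MO_{M_{rp}^\flat})=h_{r-1}$, and the claim follows.
\end{proof}

\begin{thm}\label{thm_elliptic}
Let $p>0$. Put $n_1=0$ and $n_r=p+p^2+\dots+p^{r-1}$ for $r\ge2$. The smallest geometric genus of a singularity over $k$ with dual graph $\Gamma_m$ is the largest $r$ with $n_r\le m$.
\end{thm}
\begin{proof}
We have $n_{r+1}=p(n_r+1)$. By Proposition \ref{prop_kernel} and Lemma \ref{lem_elliptic}, every model satisfies $h_{jp}\ge h_{j-1}+1$ for $p\le jp\le m$. By induction $h_{n_r}\ge r$ whenever $n_r\le m$. This is the lower bound.

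Now take a model as in Theorem \ref{thm_main}, with $N$ at least the size of $(0,M_m)$. Suppose $h_n>h_{n-1}$ for some $n\ge1$. Then $M_n$ is tight by Lemma \ref{lem_elliptic}(1), and so is $M_0$. The sheaves $\omega_{M_n}$ and $\omega_{M_0}$ have degree zero on all components, so they are trivial by Lemma \ref{lem_tight}. Hence the subsheaf
\[\MO_{M_n-M_0,M_n}\cong\omega_{M_0}\otimes\omega_{M_n}^{-1}|_{M_0}\]
of $\MO_{M_n}$ is trivial too. Let $f$ be a generator. Along $P_7$ it has order exactly $n$, while $M_n$ has coefficient $n+1$ there. If $y$ is a local equation of $P_7$ at a general point, then $y\partial_y(f)=nf$. But $df=0$ by Theorem \ref{thm_main}, so $p$ divides $n$. Furthermore $h_n=h^0(\MO_{M_n^\flat})=h_{n/p-1}+1$.

We deduce by induction on $r$ that $h_n\ge r$ implies $n\ge n_r$. This is clear for $r=1$. For $r\ge2$ take the least $n$ with $h_n\ge r$. Then $n\ge1$ and $h_n>h_{n-1}$, so $h_{n/p-1}\ge r-1$. Thus $n/p-1\ge n_{r-1}$, that is, $n\ge n_r$.
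\end{proof}

In particular $\Gamma_p$ has arithmetic genus one, but every singularity in characteristic $p$ with this graph has $p_g\ge2$. We now enlarge $\Gamma_m$ so that its contribution to $p_g$ survives in characteristic $p$, but is almost completely lost in characteristic zero.

\begin{thm}\label{thm_gap}
For every prime $p$ and every $r\ge2$ there are a negative definite tree of rational curves $\Delta$ and an integer $h$ with the following properties. Every singularity with dual graph $\Delta$ in characteristic zero has $p_g\le h+1$. Every singularity with dual graph $\Delta$ in characteristic $p$ has $p_g\ge h+r$.
\end{thm}
\begin{proof}
Let $m=n_r$, and let $q\ge p(m+1)$ be a power of $p$. Put
\[w=(m+1)(q+2),\qquad t=w(q-1)+1,\qquad v=2(2m+t+1)+1 .\]
We obtain $\Delta$ from $\Gamma_m$ by attaching to $P_7$ a rational curve $C$ with $C^2=-w$, and attaching to $C$ rational curves $B_1,\dots,B_t$ with $B_i^2=-v$.

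We contract $P_1,P_2,P_3$ and work on the resulting smooth surface, where now $G_j=D+C_1+\dots+C_j$. This does not change $p_g$. Put
\[W=G_0+\dots+G_m,\qquad F=C+W,\qquad B=B_1+\dots+B_t,\qquad e=w-m-1 .\]
Then $F$ is orthogonal to $D$ and to all $C_i$. Moreover $F^2=F\cdot C=-e$, $F\cdot B_i=1$ and $K\cdot F=e+2m$. The $G_j$ are orthogonal to $F$ and the $B_i$, and $e>t/v$. So $\Delta$ is negative definite. We put
\[l^*=B+qF,\qquad h=1-\chi(l^*).\]
Recall that $\Pic^0(D)$ is the additive group of the ground field.

\emph{Characteristic $p$.} The sheaf $\MO_W(-F)$ has degree zero on all components of $W$. Since $\Pic^0(W_{\red})=\Pic^0(D)$ is killed by $p$, its $p$-th power is trivial on $W_{\red}$. So this power comes from $H^1(1+\mathcal N)$, where $\mathcal N$ is the nilradical of $\MO_W$. We have $\mathcal N^{m+1}=0$, so $1+\mathcal N$ is killed by $q/p$. As $B$ does not meet $W$, we get
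\[\MO_{l^*,l^*+W}=\MO_W(-F)^{\otimes q}\cong\MO_W .\]
The total transform of $W$ on the good resolution is at least $M_m$, and $\chi(W)=0$. So Theorem \ref{thm_elliptic} gives $h^0(\MO_W)=h^1(\MO_W)\ge r$. Together with the constants this yields $h^0(\MO_{l^*+W})\ge r+1$. Since $\chi(l^*+W)=\chi(l^*)$, we conclude $p_g\ge r+1-\chi(l^*)=h+r$.

\emph{Characteristic zero.} Let $Z$ be a tight cycle with $h^1(\MO_Z)=p_g$. Let $y$ be its coefficient at $C$, and $z$ its largest coefficient at one of the $B_i$. We claim $z\le1$. The divisor $K$ has non-negative degree on all exceptional curves, so by Lemma \ref{lem_tight} the same holds for $K+Z$. Intersecting with $F$ and with a suitable $B_i$ gives
\[ey\le e+2m+tz,\qquad v(z-1)\le y-2 .\]
For $z\ge2$ we would get $vz/2<y\le(2m+t+1)z$, contrary to the choice of $v$.

So it suffices to bound $h^1$ along an increasing sequence of cycles in which the $B_i$ have coefficient one and all other coefficients tend to infinity. We do this step by step with \eqref{eq_ses}, the usual method of computation sequences (compare \cite{NS}). For $N\ge0$ put
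\[S_N=\sum_{j=0}^m\Bigl\lfloor\frac{N+j}{m+1}\Bigr\rfloor G_j,\qquad l(y,N)=B+yC+S_N .\]
The coefficient of $D$ in $S_N$ is $N$. We use two kinds of steps.

A \emph{$C$-step} goes from $l(y,N)$ to $l(y+1,N)$. The kernel of the restriction map is an invertible sheaf on $C$ of degree $wy-t-N$.

A \emph{$G$-step} goes from $l(y,N)$ to $l(y,N+1)$. Write $N=u(m+1)+m-j$ with $0\le j\le m$. Then $S_{N+1}=S_N+G_j$, and the kernel is $\MO_{G_j}(-l(y,N))$. It has degree zero on $C_1,\dots,C_j$, so it has the same cohomology as its restriction to $D$. This restriction has degree $u-y$. If $u=y$, its class is $-(N\beta+y\gamma)$, where
\[\beta=(D+C_1)|_D,\qquad \gamma=(C-C_1)|_D\qquad\text{in }\Pic^0(D).\]
We have $\gamma\ne0$, because $C$ and $C_1$ meet $D$ in different smooth points.

We start with the reduced connected cycle $l(1,0)$, which has $h^0=1$, and proceed in four stages.
\begin{enumerate}
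\item We go by $C$-steps to $l(q,0)$. The degrees are at most $w(q-1)-t=-1$, so the kernels have no sections.
\item We go by $G$-steps to $l(q,q(m+1))=l^*$. Here $u<q$, so again the kernels have no sections. Thus $h^0(\MO_{l^*})=1$ and $h^1(\MO_{l^*})=h$.
\item We make the next $m+1$ $G$-steps, for which $u=q$. Such a step increases $h^1$ by at most one, and only if $N\beta+q\gamma=0$. The group $\Pic^0(D)$ is torsion free and $\gamma\neq0$, so this happens for at most one $N$.
\item We go by $G$-steps, with $u=q+1$, to $l(q,w)$. From there on we alternate one $C$-step with $w$ $G$-steps. The $C$-steps start at $l(y,w(y-q+1))$ and have degree $-1$. The $G$-steps with $y>q$ have $N\ge w(y-q)$, hence $u\ge(q+2)(y-q)>y$. So all kernels in this stage have $h^1=0$.
\end{enumerate}
Altogether $p_g\le h+1$.
\end{proof}

Let $S=\Spec(A)$ be a singularity in characteristic $p>0$ with good resolution $X$. We say that $S$ \emph{lifts together with $X$} if there are
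\begin{itemize}
\item a complete discrete valuation ring $R$ of characteristic zero with residue field $k$,
\item a flat complete noetherian local $R$-algebra $\mathcal A$ with $\mathcal A\otimes_Rk=A$, and a section $\sigma$ of $\Spec(\mathcal A)\to\Spec(R)$,
\item a projective morphism $\mathcal X\to\Spec(\mathcal A)$ with $\mathcal X$ flat over $R$ and special fibre $X\to S$,
\end{itemize}
such that the morphism is an isomorphism away from $\sigma$, and the preimage of $\sigma$ is the support of a sum $\mathcal E=\sum\mathcal E_i$ of relative Cartier divisors extending the $E_i$.

\begin{cor}
Let $\Delta$ be as in Theorem \ref{thm_gap}. No singularity in characteristic $p$ with a good resolution $X$ of dual graph $\Delta$ lifts together with $X$.
\end{cor}
\begin{proof}
Suppose there is a lift. The module $H=H^1(\mathcal X,\MO_{\mathcal X})$ is supported on $\sigma$, hence finite over $R$. By the theorem on formal functions it equals $H^1(\MO_{n\mathcal E})$ for large $n$. The map $\mathcal A\to A=H^0(X,\MO_X)$ is surjective and $H^2(\mathcal X,\MO_{\mathcal X})=0$. So $H$ is free over $R$ with $H\otimes_Rk=H^1(X,\MO_X)$. As in the proof of Proposition \ref{prop_deform}, the geometric generic fibres of the $n\mathcal E$ form a formal model of $\Delta$ in characteristic zero. By Lemma \ref{lem_alg} it belongs to a singularity, whose geometric genus is the rank of $H$. This rank is $p_g(S)$, contradicting Theorem \ref{thm_gap}.
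\end{proof}

\section{Open questions}

For a given graph, Definition \ref{def_mu} decides in finitely many steps at which primes the minimal geometric genus exceeds $p_a$. By Theorem \ref{thm_elliptic}, for $\Gamma_m$ these are exactly the primes $p\le m$. The table lists the first $m$ for which every singularity with graph $\Gamma_m$ has $p_g\ge r$.
\begin{center}
\begin{tabular}{|c|r|r|r|r|}\hline
 & $p=2$ & $p=3$ & $p=5$ & $p=7$\\\hline\hline
$r=2$ & $2$ & $3$ & $5$ & $7$\\\hline
$r=3$ & $6$ & $12$ & $30$ & $56$\\\hline
$r=4$ & $14$ & $39$ & $155$ & $399$\\\hline
\end{tabular}
\end{center}
So the exceptional primes are not bounded in terms of $p_a$. In these examples the excess over $p_a$ decreases with $p$, but we do not know whether this is a general fact.

\begin{quest}
For a fixed graph, is the minimal geometric genus a non-increasing function of the prime $p$?
\end{quest}

Two further results are known over $\C$ for trees of rational curves. The values of $p_g$ on a fixed graph form an interval \cite{Nagy}, and the multiplicity of a generic singularity is given by a combinatorial formula \cite{NNmult}. Our argument controls neither the intermediate values of $p_g$ nor the base points of the maximal ideal.

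\begin{quest}
Do the values of $p_g$ on a fixed graph form an interval for every graph and in every characteristic? What is the multiplicity of a singularity as in Theorem \ref{thm_main}, for large $N$?
\end{quest}

\end{document}
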